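# A short proof that the dual coaction of a Fell bundle is maximal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal B$ be a Fell bundle over a locally compact group $G$, and let $\delta$ be the dual coaction on its full $C^*$-algebra. We give a half-page proof that the canonical surjection $C^*(\mathcal B)\rtimes_\delta G\rtimes_{\hat\delta}G\to C^*(\mathcal B)\otimes\mathcal K(L^2(G))$ is an isomorphism. The proof uses only the Stone–von Neumann theorem and integration of bundle representations. Neither separability nor saturation is assumed.

## 1. Introduction

**Theorem.** *Let $\mathcal B$ be a Fell bundle over a locally compact group $G$, let $A=C^*(\mathcal B)$, and let $\delta$ be the dual coaction of $G$ on $A$. Then the canonical surjection*
$$\Phi:A\rtimes_\delta G\rtimes_{\hat\delta}G\longrightarrow A\otimes\mathcal K(L^2(G))$$
*from the full double crossed product is an isomorphism. That is, $\delta$ is maximal.*

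**Previous results.** The theorem was first known for discrete groups and for crossed products by actions; see Echterhoff–Quigg [EQ] and Echterhoff–Kaliszewski–Quigg [EKQ].

Kaliszewski, Muhly, Quigg and Williams [KMQW, Theorem 8.1] proved it for separable saturated bundles. They factor $\Phi$ into three isomorphisms involving Fell bundles over groupoids, and they rely on the disintegration theorem of Muhly and Williams [MW].

Buss and Echterhoff [BE2, Theorem 3.1] removed both hypotheses, and theirs is the simplest earlier proof I know. It starts from their theory of universal generalized fixed-point algebras for weakly proper actions [BE1], which supplies a maximalization of $\delta$. They construct an equivariant surjection of $A$ onto this maximalization, using continuity and density arguments in several inductive limit topologies. They then show that this surjection induces an isomorphism of crossed products.

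**What is new.** The contribution is the proof in Section 3, which has the full generality of [BE2]. By the Stone–von Neumann theorem, any representation of the double crossed product acts on a space $H_0\otimes L^2(G)$. We observe that an element $b$ of the fibre over $s$ must then act as $\sigma(b)\otimes\lambda_s$, where $\sigma$ is a representation of the bundle. The given representation is therefore $(\sigma\otimes\mathrm{id})\circ\Phi$, and so $\Phi$ is injective.

The argument uses no groupoids, disintegration, fixed-point algebras, Morita equivalence of coactions, normalizations or maximalizations. It does not use Imai–Takai or Katayama duality, or any earlier case of the theorem. The appendix proves the two classical facts that it does use, together with the existence of $\delta$ and the surjectivity of $\Phi$.

**Credit for ideas.** Studying duality through universal properties follows Raeburn [Ra]. The copy of the compact operators in the multiplier algebra of the double crossed product underlies the constructions of maximalizations in [EKQ] and by Fischer [Fi], who takes its relative commutant. The Stone–von Neumann theorem is applied in a related way, for crossed products by actions, by an Huef, Kaliszewski and Raeburn [HKR].

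## 2. Definitions and two classical facts

Tensor products of $C^*$-algebras are minimal. Nondegenerate homomorphisms are extended to multiplier algebras $\mathcal M(\cdot)$ without change of notation. Unitary representations are strongly continuous, and inner products are linear in the first variable.

Fix a left Haar measure on $G$, with modular function $\Delta$. Let $u:G\to\mathcal M(C^*(G))$ be the canonical map, and put $\mathcal K=\mathcal K(L^2(G))$. On $L^2(G)$ define
$$(\lambda_s\xi)(x)=\xi(s^{-1}x),\qquad(\rho_t\xi)(x)=\Delta(t)^{1/2}\xi(xt),\qquad M(\varphi)\xi=\varphi\xi .$$
We write $\varphi(s\,\cdot)$ and $\varphi(\cdot\,t)$ for the functions $x\mapsto\varphi(sx)$ and $x\mapsto\varphi(xt)$.

### Fell bundles

A Fell bundle $p:\mathcal B\to G$, with fibres $B_s$, is a $C^*$-algebraic bundle in the sense of [FD, Chapter VIII]. Its continuous compactly supported sections form a $*$-algebra $\Gamma_c$ under
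$$(f*g)(t)=\int f(s)g(s^{-1}t)\,ds,\qquad f^*(t)=\Delta(t)^{-1}f(t^{-1})^*.$$
The algebra $A=C^*(\mathcal B)$ is the completion of $\Gamma_c$ in the norm $\sup_\pi\|\pi(f)\|$. Here $\pi$ runs over the $*$-representations satisfying $\|\pi(f)\|\le\|f\|_1:=\int\|f(s)\|\,ds$.

A *representation* of $\mathcal B$ on a Hilbert space $H$ is a strongly continuous map $\sigma:\mathcal B\to\mathcal L(H)$ that is linear on fibres and preserves products and adjoints. It is automatically contractive. It is *nondegenerate* if its restriction to $B_e$ is.

**Fact F** (Fell; see [FD, Chapter VIII] or A.1). *Each $b\in B_s$ acts as a multiplier of $A$ by $(bf)(t)=bf(s^{-1}t)$. Restriction to these multipliers is a bijection from the nondegenerate representations of $A$ on $H$ to those of $\mathcal B$ on $H$. Its inverse is integration: $\sigma(f)=\int\sigma(f(s))\,ds$.*

In particular, a nondegenerate homomorphism of $A$ is determined by its values on $\mathcal B$.

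**Fact S** (Stone–von Neumann–Mackey; see [Ri], [W, Theorem 4.24] or A.2). *We have $\mathcal K=\overline{\operatorname{span}}\,M(C_0(G))\rho(C^*(G))$. Suppose that $\mu$ is a nondegenerate representation of $C_0(G)$ on $H$ and $U$ is a unitary representation of $G$ on $H$, with $U_t\mu(\varphi)=\mu(\varphi(\cdot\,t))U_t$. Then, up to unitary equivalence,*
$$H=H_0\otimes L^2(G),\qquad\mu=1\otimes M,\qquad U=1\otimes\rho$$
*for some Hilbert space $H_0$.*

### The objects in the theorem

The *dual coaction* is the nondegenerate homomorphism $\delta:A\to\mathcal M(A\otimes C^*(G))$ determined by
$$\delta(b)=b\otimes u_s\qquad(b\in B_s);$$
see A.3. Let $w\in\mathcal M(C_0(G)\otimes C^*(G))$ be the function $x\mapsto u_x$.

Put $D=A\rtimes_\delta G\rtimes_{\hat\delta}G$. We use only the universal properties that define the two crossed products [EKQR, Appendix A]. They say that nondegenerate representations $\Pi$ of $D$, on a Hilbert space or in a multiplier algebra, correspond bijectively to triples $(\pi,\mu,U)$ of the following kind. The maps $\pi$ and $\mu$ are nondegenerate representations of $A$ and $C_0(G)$, and $U$ is a unitary representation of $G$ (strictly continuous in the multiplier case). With $W=(\mu\otimes\mathrm{id})(w)$, they satisfy
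$$W(\pi(a)\otimes1)W^*=(\pi\otimes\mathrm{id})(\delta(a)),\tag{1}$$
$$U_t\pi(a)U_t^*=\pi(a),\tag{2}$$
$$U_t\mu(\varphi)U_t^*=\mu(\varphi(\cdot\,t)).\tag{3}$$
The triple is obtained by composing $\Pi$ with the canonical maps of $A$, $C_0(G)$ and $G$ into $\mathcal M(D)$, and
$$\Pi(D)=\overline{\operatorname{span}}\,\pi(A)\mu(C_0(G))U(C^*(G)).$$
By nondegeneracy, (1) and (2) also hold for $a\in\mathcal M(A)$.

The *canonical surjection* $\Phi:D\to A\otimes\mathcal K$ is the homomorphism with triple
$$\big((\mathrm{id}\otimes\lambda)\circ\delta,\ 1\otimes M,\ 1\otimes\rho\big);$$
see A.4.

## 3. Proof of the theorem

Let $\Pi$ be a faithful nondegenerate representation of $D$ on $H$, with triple $(\pi,\mu,U)$. It suffices to show that $\Pi$ factors through $\Phi$. By (3) and Fact S we may assume that
$$H=H_0\otimes L^2(G),\qquad\mu=1\otimes M,\qquad U=1\otimes\rho .$$

Let $b\in B_s$. Relation (1) reads $W(\pi(b)\otimes1)=(\pi(b)\otimes u_s)W$. Apply the slice map $\mathrm{id}\otimes\omega$, where $\omega\in C^*(G)^*$. For $\varphi(x)=\omega(u_x)$ this gives
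$$\mu(\varphi)\,\pi(b)=\pi(b)\,\mu(\varphi(s\,\cdot)).\tag{4}$$
Such functions include the coefficients $x\mapsto\langle\lambda_x\xi,\eta\rangle$ with $\xi,\eta\in C_c(G)$, which are dense in $C_0(G)$. So (4) holds for all $\varphi\in C_0(G)$.

The unitary $1\otimes\lambda_s$ also satisfies (4) in place of $\pi(b)$, and, like $\pi(b)$, it commutes with $U$. Hence $(1\otimes\lambda_s)^*\pi(b)$ commutes with $1\otimes M$ and $1\otimes\rho$, and therefore with $1\otimes\mathcal K$. It thus equals $\sigma(b)\otimes1$ for a unique $\sigma(b)\in\mathcal L(H_0)$. That is,
$$\pi(b)=\sigma(b)\otimes\lambda_s\qquad(b\in B_s).\tag{5}$$

Since $\pi$ and $\lambda$ are representations, (5) shows that $\sigma$ is linear on fibres and preserves products and adjoints. It is strongly continuous because $\sigma(b)\otimes1=(1\otimes\lambda_{p(b)})^*\pi(b)$. It is nondegenerate because $\pi=\sigma\otimes1$ on $B_e$. By Fact F, $\sigma$ integrates to a nondegenerate representation of $A$.

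Now (5) says that $\pi$ and $(\sigma\otimes\lambda)\circ\delta$ agree on $\mathcal B$, so they are equal. The representations $\Pi$ and $(\sigma\otimes\mathrm{id})\circ\Phi$ therefore have the same triple, and
$$\Pi=(\sigma\otimes\mathrm{id})\circ\Phi .$$
As $\Pi$ is faithful, $\Phi$ is injective. $\qquad\blacksquare$

**Remark.** The fullness of $C^*(\mathcal B)$ enters exactly once, when $\sigma$ is integrated. For the reduced algebra this step can fail, because the integrated form of $\sigma$ need not be bounded for the reduced norm.

## Appendix. Proofs of the background statements

The results here are standard. They are proved so that the theorem can be checked from the definitions, without countability or saturation assumptions.

We use the following consequence of the Stone–Weierstrass theorem twice.

**(SW)** Every $k\in C_c(G\times G)$ is a uniform limit, with supports in a fixed compact set, of sums of functions $\varphi(x)\psi(y)$ with $\varphi,\psi\in C_c(G)$. Composing with a homeomorphism of $G\times G$ gives the same statement for the functions $\varphi(x)\psi(xy)$, and for the functions $\varphi(x)\psi(x^{-1}y)$.

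### A.1. Proof of Fact F

For $b,c\in\mathcal B$ and $f,g\in\Gamma_c$, the defining formulas give
$$b(cf)=(bc)f,\qquad(bf)^**g=f^**(b^*g),\qquad f*g=\int f(s)g\,ds.\tag{6}$$
The map $(b,t)\mapsto(bf)(t)$ is continuous, and locally in $b$ the supports of the sections $bf$ lie in a fixed compact set. So $b\mapsto bf$ is continuous for the supremum norm and for $\|\cdot\|_1$, and the integral in (6) converges in both norms.

Let $\pi$ be a nondegenerate representation of $A$. For a finite sum $h=\sum_i\pi(f_i)h_i$, we wish to put $\sigma(b)h=\sum_i\pi(bf_i)h_i$. On the unitization of $B_e$, consider the functional
$$\tau(c)=\sum_{i,j}\langle\pi(cf_i)h_i,\pi(f_j)h_j\rangle .$$
By (6), $\tau(c^*c)=\|\sum_i\pi(cf_i)h_i\|^2$, both for $c$ in the unitization and for $c\in\mathcal B$. Thus $\tau$ is positive, and
$$\Big\|\sum_i\pi(bf_i)h_i\Big\|^2=\tau(b^*b)\le\|b\|^2\tau(1)=\|b\|^2\|h\|^2 .$$
So $\sigma(b)$ is well defined and bounded. By (6) and the continuity of $b\mapsto bf$, the map $\sigma$ is a representation of $\mathcal B$ with $\int\sigma(f(s))\,ds=\pi(f)$. It is nondegenerate, since a vector killed by $\sigma(B_e)$ is killed by every $\sigma(b)$, and hence by $\pi(A)$.

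Both $\sigma(b)$ and its adjoint $\sigma(b^*)$ multiply $\pi(A)$ into itself. Taking $\pi$ faithful shows that $b$ acts as a multiplier of $A$. For every nondegenerate $\pi$ we then have $\sigma(b)=\pi(b)$.

Conversely, let $\sigma$ be a nondegenerate representation of $\mathcal B$. By Fubini's theorem, $\pi(f)=\int\sigma(f(s))\,ds$ is a $*$-representation of $\Gamma_c$. It is bounded by $\|\cdot\|_1$, so it extends to $A$.

Suppose that $\pi(A)h=0$. Applying this to the sections $\varphi f$, with $\varphi\in C_c(G)$, gives $\sigma(f(s))h=0$ for all $f$ and $s$. Every element of $\mathcal B$ is a value of some section in $\Gamma_c$ [FD, Appendix C], so $h=0$. Thus $\pi$ is nondegenerate. Finally, $\pi(bf)=\sigma(b)\pi(f)$, so $\pi$ restricts to $\sigma$. $\square$

### A.2. Proof of Fact S

This is the classical rank-one projection argument, which goes back to von Neumann; compare [Ri]. For $\xi,\eta\in C_c(G)$, put
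$$\theta(\xi,\eta)=\int\mu(\xi)U_r\mu(\bar\eta)\,\Delta(r)^{-1/2}dr=\int\mu\big(\xi\,\bar\eta(\cdot\,r)\big)U_r\,\Delta(r)^{-1/2}dr .$$
The integrand is strongly continuous and compactly supported. By (SW),
$$\overline{\operatorname{span}}\,\{\theta(\xi,\eta)\}=\overline{\operatorname{span}}\,\mu(C_0(G))U(C^*(G)),\tag{7}$$
because both sides equal the norm closure of the operators $\int\mu(k(\cdot,r))U_r\,\Delta(r)^{-1/2}dr$ with $k\in C_c(G\times G)$.

For $(\mu,U)=(M,\rho)$, the operator $\theta(\xi,\eta)$ is $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. So (7) proves the first assertion.

For a general pair $(\mu,U)$, changes of variable give
$$\theta(\xi,\eta)^*=\theta(\eta,\xi),\qquad\mu(\varphi)\theta(\xi,\eta)=\theta(\varphi\xi,\eta),\qquad U_t\theta(\xi,\eta)=\theta(\rho_t\xi,\eta).\tag{8}$$
Since $\int(\bar\eta\xi')(xr)\,dr=\langle\xi',\eta\rangle$ for every $x$, we also have
$$\theta(\xi,\eta)\theta(\xi',\eta')=\iint\mu\big(\xi\,(\bar\eta\xi')(\cdot\,r)\big)U_t\,\mu(\overline{\eta'})\,\Delta(t)^{-1/2}\,dr\,dt=\langle\xi',\eta\rangle\,\theta(\xi,\eta').\tag{9}$$

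Fix $\varepsilon\in C_c(G)$ with $\|\varepsilon\|_2=1$, and let $H_0$ be the range of the projection $\theta(\varepsilon,\varepsilon)$. By (8) and (9), the formula
$$V(h\otimes\xi)=\theta(\xi,\varepsilon)h$$
defines an isometry $V:H_0\otimes L^2(G)\to H$ that intertwines $(1\otimes M,1\otimes\rho)$ with $(\mu,U)$. For $h\in H$, its range contains $\theta(\xi,\eta)h=V(\theta(\varepsilon,\eta)h\otimes\xi)$. These vectors span a dense subspace of $H$, by (7) and the nondegeneracy of $\mu$. So $V$ is unitary. $\square$

### A.3. The dual coaction exists

For earlier proofs see [EN] and [KMQW, Proposition 3.1]. Represent $A$ and $C^*(G)$ faithfully and nondegenerately on Hilbert spaces. Then $b\mapsto b\otimes u_{p(b)}$ is a nondegenerate representation of $\mathcal B$ on their tensor product. Let $\delta$ be its integrated form.

For $f\in\Gamma_c$ and $k\in C_c(G\times G)$, put
$$I(f,k)=\iint k(s,t)\,f(s)\otimes u_t\,ds\,dt,\qquad\text{so that}\quad\|I(f,k)\|\le\|f\|_\infty\|k\|_1 .$$
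If $k(s,t)=\varphi(s)\psi(t)$, then $I(f,k)=\varphi f\otimes\psi$. If $k(s,t)=\varphi(s)\psi(s^{-1}t)$, then $I(f,k)=\delta(\varphi f)(1\otimes\psi)$. By (SW), each of these two families has the same closed span as the family of all $I(f,k)$. Hence
$$\overline{\operatorname{span}}\,\delta(A)(1\otimes C^*(G))=A\otimes C^*(G).\tag{10}$$
This is the nondegeneracy condition for a coaction. Multiplying (10) on the left by the self-adjoint algebra $\delta(A)$ shows that $\delta$ is a nondegenerate homomorphism into $\mathcal M(A\otimes C^*(G))$.

The remaining axioms can be checked on $\mathcal B$, by Fact F. Let $\delta_G$ be the comultiplication $u_s\mapsto u_s\otimes u_s$. Both $(\delta\otimes\mathrm{id})\circ\delta$ and $(\mathrm{id}\otimes\delta_G)\circ\delta$ send $b\in B_s$ to $b\otimes u_s\otimes u_s$, so they are equal. If $1_G$ is the trivial representation of $G$, then $(\mathrm{id}\otimes1_G)\circ\delta$ fixes every $b$. It is therefore the identity, and $\delta$ is injective. $\square$

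### A.4. The map $\Phi$ exists and is surjective

This holds for all coactions [N, Corollary 2.6]; we check it for $\delta$. The triple $((\mathrm{id}\otimes\lambda)\circ\delta,1\otimes M,1\otimes\rho)$ in $\mathcal M(A\otimes\mathcal K)$ clearly satisfies (3).

By Fact F it suffices to verify (1) and (2) for $a=b\in B_s$, which is sent to $b\otimes\lambda_s$. Relation (2) holds because $\lambda$ commutes with $\rho$. The unitary $(M\otimes\mathrm{id})(w)$ is multiplication by the function $x\mapsto u_x$, so (1) reduces to $u_x=u_su_{s^{-1}x}$.

The triple therefore defines $\Phi:D\to\mathcal M(A\otimes\mathcal K)$. Using Fact S, the equality $\mathcal K=\overline{\operatorname{span}}\,\lambda(C^*(G))\mathcal K$, and (10), we obtain
$$
\begin{aligned}
\Phi(D)&=\overline{\operatorname{span}}\,(\mathrm{id}\otimes\lambda)(\delta(A))\,(1\otimes\mathcal K)\\
&=\overline{\operatorname{span}}\,(\mathrm{id}\otimes\lambda)\big(\delta(A)(1\otimes C^*(G))\big)\,(1\otimes\mathcal K)=A\otimes\mathcal K.\qquad\square
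\end{aligned}
$$
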